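\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Mott-like State of Molecules That Survives Tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a state with one bosonic molecule on every lattice site that is protected by exchange symmetry when the molecules are free to tunnel. Each molecule has $D$ internal states, which are antisymmetrized within blocks of sites. For tunneling amplitude $J$ in $d$ dimensions, we prove that the state lasts for a time of order $D^{1/d}/J$, whatever the elastic and inelastic on-site interactions are. Up to a constant factor, no state can offer a longer guarantee. In a chain with pair loss rate $\Gamma$, the density of defects grows by at most $120J^2t/(\Gamma D)$. This extends the quantum Zeno lifetime by a factor proportional to $D$. Both lifetime bounds hold for the full master equation and for any number of sites. The state can be obtained by associating fermionic atoms.
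\end{abstract}

\maketitle

An optical lattice holding one molecule per site is the starting point of many schemes for quantum computation and simulation \cite{demille,goral,micheli}. D{\"u}rr {\it et al.}\ obtained this state by associating the atom pairs in a Mott insulator \cite{duerr,volz}. The approach has since been carried to the ro-vibrational ground state \cite{danzl} and to polar molecules \cite{moses,reich,review}. It works for any interaction between the molecules, but only as long as tunneling is negligible. Bosonic molecules that tunnel meet on a site and are usually lost. The two established remedies both depend on the interaction. Loss at a rate $\Gamma\gg J$ hinders tunneling by the quantum Zeno effect and gives a lifetime of order $\Gamma/J^2$ \cite{syassen,garcia,rossini}. Shielding changes the collisions themselves \cite{karman,bigagli,perez}. Exchange symmetry offers a third route. Fermions in a symmetric spin state never share a site \cite{foss,rosso}, and neither do bosons in an antisymmetric one. With $D$ internal states, however, only $D$ bosons can be antisymmetrized. Herviou recently placed such clusters on disjoint flat-band orbitals and obtained exact ground states at fractional filling \cite{herviou}. At unit filling in an ordinary band, the clusters touch and the exact protection is lost. Here, we show theoretically how much of it remains. To our knowledge, this gives the first interaction-independent lifetime beyond the tunneling time for bosons at unit filling in an extended lattice. We also show that its scaling is optimal, and that in one dimension the protection multiplies the Zeno lifetime.

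The molecules occupy the lowest band of a $d$-dimensional cubic lattice with $N$ sites. The boundaries are open or periodic (with side at least 3), and $\hbar=1$. The operator $b_{xa}$ removes a molecule in the internal state $a=1,\dots,D$ from site $x$. We write $n_x=\sum_a b_{xa}^\dagger b_{xa}$ and $K_{xy}=\sum_a b_{xa}^\dagger b_{ya}$. The density matrix obeys
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_L\Bigl(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\Bigr),\qquad
H=\sum_\alpha T_\alpha+\sum_x V_x+W+H_1 .
\label{eq-model}
\end{equation}
Tunneling across the nearest-neighbor bond $\alpha=\{x,y\}$ is described by $T_\alpha=-J_\alpha K_{xy}-J_\alpha^*K_{yx}$ with $|J_\alpha|\le J$. The term $V_x$ is any Hermitian operator on site $x$ that conserves $n_x$ and vanishes for $n_x\le1$. The term $W$ is any real function of the occupation numbers, and thus covers traps, disorder, and dipolar density interactions. The term $H_1=\sum_{x,a,a'}h_{aa'}b_{xa}^\dagger b_{xa'}$ contains the internal energies of a single molecule. Each jump operator $L$ acts on one site $x$, vanishes for $n_x\le1$, and lowers $n_x$ by a fixed number $\nu_L\ge0$. The standard example is $L=(\Gamma/2)^{1/2}b_{xa}b_{xa'}$ for all $x,a,a'$, which removes a pair at rate $\Gamma$. Three-body loss and state-changing collisions are also allowed. All terms may depend on time, and no upper limit is placed on $V_x$, $W$, or $L$. The molecule number cannot grow, so the problem is finite dimensional. We denote by $p_x(t)$ the probability that $n_x\ne1$, and by $\varepsilon(t)=N^{-1}\sum_xp_x(t)$ the density of defects.

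To define the state, we tile the lattice with cubic blocks of side $\ell=\lfloor D^{1/d}\rfloor$, which we take to divide the side of the lattice. Each block has $M=\ell^d\le D$ sites $x_1,\dots,x_M$ and is placed in the state
\begin{equation}
\frac1{\sqrt{M!}}\sum_{\pi}{\rm sgn}(\pi)\,
b^\dagger_{x_1\pi(1)}\cdots b^\dagger_{x_M\pi(M)}|0\rangle ,
\label{eq-state}
\end{equation}
where $\pi$ runs over the permutations of $1,\dots,M$. The occupation numbers are those of Ref.~\cite{duerr}. The difference lies in the response to tunneling. Let $A_\alpha$ project onto the states in which both sites of the bond $\alpha$ are singly occupied and the internal state of the two molecules is antisymmetric. For $\chi_{aa'}=-\chi_{a'a}$, the operator $K_{xy}$ maps $\sum\chi_{aa'}b^\dagger_{xa}b^\dagger_{ya'}|0\rangle$ to $\sum\chi_{aa'}b^\dagger_{xa}b^\dagger_{xa'}|0\rangle=0$. Hence, with $Q_\alpha=1-A_\alpha$,
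\begin{equation}
K_{xy}A_\alpha=K_{yx}A_\alpha=0,\qquad K_{xy}=Q_\alpha K_{xy}Q_\alpha .
\label{eq-block}
\end{equation}
An isolated block therefore never decays. In the full lattice, defects can start only at the faces between blocks.

The state can be prepared by association. A superlattice first decouples the blocks, as in experiments on plaquettes \cite{nascimbene}. Each block is loaded with one fermionic atom in each of $M$ nuclear spin states, all in the lowest orbital of the block. This is a band insulator of the superlattice. It has the form $\sum\phi(y_1,\dots,y_M)c^\dagger_{y_11}\cdots c^\dagger_{y_MM}|0\rangle$ with symmetric $\phi$, where $c^\dagger$ creates an atom. We take the atomic tunneling and repulsion to be independent of the nuclear spin, as for alkaline-earth atoms \cite{gorshkov}. The Hamiltonian then preserves this form and acts on $\phi$ as the Bose-Hubbard Hamiltonian of $M$ spinless bosons. This correspondence is well known, see Ref.~\cite{herviou}. Next, the tunneling $(1-\sigma)J_0$ and the repulsion $\sigma U_0$ are ramped linearly from $\sigma=0$ to $\sigma=1$, with $J_0,U_0>0$. For $\sigma<1$, the bosonic ground state is unique by the Perron-Frobenius theorem. For $\sigma=1$, it is the unique state with one particle per site. By continuity, the gap has a positive minimum. The adiabatic theorem \cite{jansen} then gives an infidelity $O(t_{\rm ramp}^{-2})$ per block, with a constant that does not depend on $N$. The final state is Eq.~(\ref{eq-state}) with $c^\dagger$ in place of $b^\dagger$.

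A filled band of a second, spin-polarized fermionic species supplies one more atom per site. If its interaction with the first species is spin independent, it adds only a constant to the energy during the ramp. The two atoms on each site are then associated into a bosonic molecule. If the association maps atomic to molecular internal states by the same isometry on every site, the result is Eq.~(\ref{eq-state}). Finally, the superlattice is removed. Note that a diabatic ramp leaves $\phi$ symmetric, and that an incomplete conversion commutes with permutations if it acts by the same linear map on every site. Provided that wrongly occupied sites are emptied, these two errors create vacancies but leave the molecules of each block antisymmetric.

Our first result is the following bound. {\it Suppose that initially no site holds more than one molecule, and that each block is fully occupied and totally antisymmetric with probability at least $1-\eta$. Let $s_x$ be the lattice distance from $x$ to the nearest site of another block. Then, for every model of the form (\ref{eq-model}) and all $t\ge0$,}
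\begin{equation}
p_x(t)\le2\eta+\tfrac32\,(e^{vt}-1)\,e^{-s_x},\qquad
\varepsilon(t)\le2\eta+\frac{6d\,vt}{\ell},\qquad v=44(2d-1)J .
\label{eq-first}
\end{equation}
The speed $v$ is independent of the interactions and of $D$. This does not follow from a general Lieb-Robinson bound, because interacting bosons can transmit signals at an ever increasing speed \cite{kuwahara}. Schuch {\it et al.}\ showed that particles enter an empty region at a finite speed, by closing a linear differential inequality for the densities \cite{schuch}. We adopt their strategy and find a quantity that takes the place of the density in the filled, entangled state (\ref{eq-state}).

Two observations are used repeatedly. First, consider a projector $A$ that acts on a set of sites, fixes the occupation of each of them to 0 or 1, and commutes with $H_1$. Examples are $A_\alpha$ and the projector onto $n_x=1$. Such a projector commutes with $W$ and with all $V_x$. A jump operator outside the set commutes with $A$ and does not affect $\langle A\rangle$. A jump operator inside the set obeys $LA=0$ and contributes $\langle L^\dagger AL\rangle\ge0$ to $d\langle A\rangle/dt$. Hence only tunneling can reduce $\langle A\rangle$. Likewise, only tunneling can increase $\langle n_x\rangle$. Second, the Cauchy-Schwarz inequality gives
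\begin{equation}
|\langle\varphi|K_{xy}|\chi\rangle|\le\|\sqrt{n_x}\,\varphi\|\;\|\sqrt{n_y}\,\chi\| .
\label{eq-cs}
\end{equation}
In particular, the norm of $K_{xy}$ on states with given $n_x$ and $n_y$ is at most $[(n_x+1)n_y]^{1/2}$. Throughout, $\psi$ denotes a purification of the state at time $t$.

To prove Eq.~(\ref{eq-first}), we assign to the bond $\alpha=\{x,y\}$ the positive operator
\begin{equation}
\Phi_\alpha=(n_x+n_y+1)\,Q_\alpha=n_x+n_y+1-3A_\alpha ,\qquad u_\alpha=\langle\Phi_\alpha\rangle .
\end{equation}
Only tunneling can increase $u_\alpha$. The term $T_\alpha$ commutes with $\Phi_\alpha$ by Eq.~(\ref{eq-block}), and so does tunneling on bonds disjoint from $\alpha$. This leaves at most $2(2d-1)$ adjacent bonds. For such a bond $\beta=\{y,z\}$, Eqs.~(\ref{eq-block}) and (\ref{eq-cs}) give
\begin{equation}
|\langle[T_\beta,n_y]\rangle|\le2J\,\|\sqrt{n_y}\,Q_\beta\psi\|\,\|\sqrt{n_z}\,Q_\beta\psi\|\le Ju_\beta .
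\label{eq-current}
\end{equation}
The vector $T_\beta A_\alpha\psi$ has $n_x=1$ and $n_y\in\{0,2\}$, where $\Phi_\alpha\ge2$. Therefore
\begin{equation}
|\langle[T_\beta,A_\alpha]\rangle|\le2\,(u_\alpha/2)^{1/2}\,\|T_\beta A_\alpha\psi\| .
\label{eq-leak}
\end{equation}
On $A_\alpha\psi$ we have $n_y=1$. The two hops in $T_\beta$ lead to orthogonal states, and their squared norms are at most $J^2(n_z+1)$ and $2J^2n_z$. Different values of $n_z$ also lead to orthogonal states. With $T_\beta=T_\beta Q_\beta$, we obtain
\begin{equation}
\|T_\beta A_\alpha\psi\|^2\le J^2\,\|(3n_z+1)^{1/2}Q_\beta A_\alpha\psi\|^2\le3J^2(u_\alpha+u_\beta).
\label{eq-norm}
\end{equation}
To verify the last step, we split $\psi$ according to the occupation numbers. For $n_y=1$ and $n_z\ne1$, we have $Q_\beta=1$ and $3n_z+1\le3\Phi_\beta$. For the component $\psi_1$ with $n_x=n_y=n_z=1$, we use $Q_\beta A_\alpha=Q_\beta-Q_\beta Q_\alpha$ and find
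\[
4\|Q_\beta A_\alpha\psi_1\|^2\le8\|Q_\beta\psi_1\|^2+8\|Q_\alpha\psi_1\|^2
=\tfrac83\langle\psi_1|\Phi_\alpha+\Phi_\beta|\psi_1\rangle .
\]
Equations (\ref{eq-leak}) and (\ref{eq-norm}) bound $|\langle[T_\beta,A_\alpha]\rangle|$ by $\sqrt6\,J(u_\alpha+u_\beta/2)$. Together with Eq.~(\ref{eq-current}), this yields the closed inequality
\begin{equation}
\dot u_\alpha\le J\sum_{\beta\ {\rm adjacent\ to}\ \alpha}(8u_\alpha+5u_\beta).
\label{eq-closed}
\end{equation}

Now fix a block, and let $\Pi$ project onto its fully occupied, antisymmetric states. Consider first the unnormalized initial state $\Pi\rho(0)\Pi$. It has $u_\alpha(0)=0$ for bonds inside the block and $u_\alpha(0)\le3$ for all others. Let $\lambda_\alpha$ be the number of steps between adjacent bonds needed to get from $\alpha$ to a bond that is not inside the block. Since $v\ge2(2d-1)(8+5e)J$, the function $3e^{vt-\lambda_\alpha}$ satisfies the reverse of Eq.~(\ref{eq-closed}). All coefficients in that inequality are positive, so $u_\alpha(t)\le3e^{vt-\lambda_\alpha}$. For a site $x$ in the block and a bond $\alpha$ containing $x$, we have $\lambda_\alpha\ge s_x-1$. Let $A$ project onto $n_x=1$. Equations (\ref{eq-block}) and (\ref{eq-cs}) give $|\langle T_\alpha A\rangle|\le Ju_\alpha$, and hence
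\[
\dot p_x\le2J\sum_{\alpha\ni x}u_\alpha\le12\,dJ\,e^{1+vt-s_x}.
\]
Integration from $p_x(0)=0$, with $v\ge44dJ$, gives $p_x\le\frac34(e^{vt}-1)e^{-s_x}$. The actual initial state obeys $\rho(0)\le2\Pi\rho(0)\Pi+2(1-\Pi)\rho(0)(1-\Pi)$. The evolution preserves this order, and the last term has trace at most $2\eta$. This proves the first bound in Eq.~(\ref{eq-first}). At most a fraction $2d/\ell$ of the sites has any given value of $s_x$. With $\mu=\frac32(e^{vt}-1)$, the second bound therefore follows from
\[
\sum_{s\ge1}\min(1,\mu e^{-s})\le\int_0^\infty\frac{2\mu e^{-s}\,ds}{1+\mu e^{-s}}=2\ln(1+\mu)\le3vt .
\]

One might hope that a more entangled internal state would last much longer. Our second result excludes this. {\it There is a constant $C_d$ with the following property. Let $Jt\ge C_dD^{1/d}$, and let the molecules tunnel without interactions and with $J_\alpha=J$ on a periodic lattice that is sufficiently large for this $t$. Then every initial state with one molecule per site has $\varepsilon(t)\ge1/6$.} Combined with Eq.~(\ref{eq-first}), this shows that the longest time for which $\varepsilon<1/6$ can be guaranteed, without knowledge of the interactions, lies between two positive constants times $D^{1/d}/J$. The constants depend only on $d$.

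For the proof, we write $b_{xa}(t)=\sum_yG_{xy}b_{ya}$ with the unitary one-particle propagator $G$. We fix $x$ and set $w_y=|G_{xy}|^2$. Let $P_{yz}$ exchange the internal states on sites $y$ and $z$. Since every site starts with one molecule, $\langle n_x\rangle=1$ at all times, and
\begin{equation}
f_2\equiv\langle n_x(n_x-1)\rangle=\sum_{y\ne z}w_yw_z\langle1+P_{yz}\rangle_0 ,
\label{eq-f2}
\end{equation}
where the index 0 refers to the initial state. The moment $f_3=\langle n_x(n_x-1)(n_x-2)\rangle$ is the analogous sum over three distinct sites, with the sum of all six permutations in place of $1+P_{yz}$. That sum is six times the projector onto symmetric states, so it is at most $3(1+P_{yz})$. Hence $f_3\le3f_2$. Because $\langle n_x\rangle=1$, the probability $p^{(0)}$ that the site is empty equals $\langle\max(n_x-1,0)\rangle$. The Cauchy-Schwarz inequality gives $f_2^2\le p^{(0)}\langle n_x^2(n_x-1)\rangle=p^{(0)}(f_3+2f_2)$, so that
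\begin{equation}
p_x\ge p^{(0)}\ge f_2/5 .
\end{equation}
All terms in Eq.~(\ref{eq-f2}) are nonnegative, and we may restrict the sum to any set $Y$ of sites. Put $\Omega=\sum_{y\in Y}w_y$ and $F_{aa'}=\sum_{y\in Y}w_yb^\dagger_{ya}b_{ya'}$. On singly occupied sites,
\[
0\le\sum_{a,a'}F_{aa'}F_{aa'}^\dagger=\sum_{y\ne z\in Y}w_yw_zP_{yz}+D\sum_{y\in Y}w_y^2 .
\]
It follows that
\begin{equation}
f_2\ge\Omega^2-(D+1)\max_{y\in Y}w_y .
\label{eq-f2low}
\end{equation}
As the lattice grows, $w_y$ tends to $\prod_{i=1}^d{\cal J}_{y_i-x_i}(\tau)^2$, where ${\cal J}_n$ is a Bessel function and $\tau=2Jt$. We choose $Y$ as the cube $|y_i-x_i|\le\theta\tau$ with $\theta<1$. The addition theorem gives $\sum_n{\cal J}_n(\tau)^2e^{in\xi/\tau}={\cal J}_0(2\tau\sin(\xi/2\tau))$, which tends to ${\cal J}_0(\xi)$ for large $\tau$. Hence $n/\tau$ follows the arcsine law in this limit, and $\Omega\to(2\pi^{-1}\arcsin\theta)^d$. We fix $\theta$ such that the limit of $\Omega^2$ exceeds $0.9$. For $|n|\le\theta\tau$, the phase $\sin k-nk/\tau$ in Bessel's integral has first and second derivatives that are never both small. Van der Corput's lemma \cite{stein} then gives ${\cal J}_n(\tau)^2\le c_\theta/\tau$. For $\tau$ larger than a suitable multiple of $D^{1/d}$, the last term in Eq.~(\ref{eq-f2low}) is below $0.05$ and $f_2>0.85$. This proves $p_x>1/6$ for every $x$.

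The second result concerns the worst case over all interactions. Most unshielded molecules instead have a large loss rate, and are already protected by the Zeno effect. Our third result shows that the two mechanisms multiply in one dimension. {\it Consider an open chain with blocks of $D$ sites. Suppose that pairs are lost at a rate of at least $\Gamma>0$, in the sense that $\sum_L\nu_LL^\dagger L\ge\Gamma n_x(n_x-1)$ for the jump operators on each site $x$. Suppose that initially no site holds more than one molecule, and that the molecules present in each block are totally antisymmetric with probability at least $1-\eta$. Then, for all $t\ge0$,}
\begin{equation}
\varepsilon(t)-\varepsilon(0)\le2\eta+\frac{120\,J^2t}{\Gamma D}.
\label{eq-third}
\end{equation}
{\it The same bound holds for the mean number of lost molecules per site.} Vacancies do not count toward $\eta$ here. The result thus tolerates the preparation errors discussed above, and it also covers partly filled chains in which the molecules move. No expansion in $J/\Gamma$ is made.

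The idea of the proof is that motion into empty sites preserves the order of the molecules. We therefore follow groups of consecutive molecules instead of fixed sites. For a set $X=\{x_1<\dots<x_r\}$, let $A_X$ project onto the states in which these sites are singly occupied, the other sites between them are empty, and the $r$ molecules are totally antisymmetric. The operator $S_r=\sum_{|X|=r}A_X$ counts such groups, and $S_1$ counts the singly occupied sites. By our first observation, only tunneling can reduce $\langle S_r\rangle$. We number the molecules from left to right and write $S_r=\sum_kA_{k,r}$. Here $A_{k,r}$ projects onto the states in which molecules $k,\dots,k+r-1$ form such a group, and it is zero if one of them does not exist. Both $A_{k,r+1}$ and $A_{k-1,r+1}$ are bounded above by $A_{k,r}$. We define
\[
g_r=\langle S_r-S_{r+1}\rangle\ge0,\qquad m=\tfrac12\sum_x\langle n_x(n_x-1)\rangle .
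\]

Most hops preserve the range of $A_{k,r}$. This is true for hops that involve no site of the group, and for hops of a member of the group to an empty site. Hops between two sites of the group vanish by Eq.~(\ref{eq-block}). Only the bonds from the two ends of the group to an occupied outer neighbor remain. Thus $(1-A_{k,r})\sum_\alpha T_\alpha A_{k,r}=R_k+R_k'$, with contributions from the right and left ends. Tunneling changes $\langle A_{k,r}\rangle$ at a rate of at most $2|\langle R_k\rangle|+2|\langle R_k'\rangle|$.

Consider the right end, and set $j=k+r-1$. By Eq.~(\ref{eq-block}), $R_k$ vanishes on the range of $A_{k,r+1}$. Let $\chi_{k,y}$ be the component of $(A_{k,r}-A_{k,r+1})\psi$ in which molecule $j$ sits on site $y$ and site $y+1$ is occupied. Then
\[
R_k\psi=\sum_yT_{\{y,y+1\}}\chi_{k,y},\qquad\sum_{k,y}\|\chi_{k,y}\|^2\le g_r .
\]
The hop $K_{y+1,y}$ leads to states with $n_{y+1}\ge2$ and with exactly $j-1$ molecules to the left of $y$. For fixed $y$, these subspaces are orthogonal for different $k$. Equation (\ref{eq-cs}) and the Cauchy-Schwarz inequality for the sum give
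\begin{equation}
\sum_{k,y}|\langle\psi|K_{y+1,y}|\chi_{k,y}\rangle|
\le\Bigl(g_r\sum_x\langle n_x{\bf 1}_{n_x\ge2}\rangle\Bigr)^{1/2}\le(2mg_r)^{1/2}.
\label{eq-hop1}
\end{equation}
The opposite hop leads to states with $n_y=2$, again with $j-1$ molecules to the left of $y$. On these states its adjoint has norm at most $[2(n_{y+1}+1)]^{1/2}$. Since $2(n+1)\le4+n(n-1)$ for every integer $n\ge0$,
\begin{equation}
\sum_{k,y}|\langle\psi|K_{y,y+1}|\chi_{k,y}\rangle|
\le\Bigl(g_r\sum_y\langle2(n_{y+1}+1){\bf 1}_{n_y=2}\rangle\Bigr)^{1/2}\le(6mg_r)^{1/2}.
\label{eq-hop2}
\end{equation}
The left end obeys the same bounds, with $A_{k-1,r+1}$ in place of $A_{k,r+1}$. Using $4(\sqrt2+\sqrt6)^2<60$, we arrive at
\begin{equation}
\frac{d\langle S_r\rangle}{dt}\ge-4(\sqrt2+\sqrt6)\,J\,(mg_r)^{1/2}\ge-\Gamma m-\kappa g_r,
\qquad\kappa=\frac{60J^2}{\Gamma}.
\label{eq-groups}
\end{equation}

The term $\Gamma m$ is controlled by the number of molecules that have been lost. Let $N_0=\langle S_1\rangle_0$ be the initial mean number of molecules, and set $Z(t)=\Gamma\int_0^tm\,dt'$. By the assumption on the loss rate,
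\begin{equation}
2Z\le N_0-\sum_x\langle n_x\rangle\le N_0-\langle S_1\rangle=N[\varepsilon(t)-\varepsilon(0)].
\label{eq-lost}
\end{equation}
For $\delta_r=N_0-\langle S_r\rangle-Z$, Eq.~(\ref{eq-groups}) reads $\dot\delta_r\le\kappa(\delta_{r+1}-\delta_r)$. The $\delta_r$ are bounded uniformly in $r$. Differentiation shows that the sum
\[
\sum_{q\ge0}e^{-\kappa(t-t')}\frac{[\kappa(t-t')]^q}{q!}\,\delta_{1+q}(t')
\]
does not increase as $t'$ runs from 0 to $t$. A block with $n\le D$ antisymmetric molecules contains at least $n-q$ groups of length $1+q$. There are $N/D$ blocks, so $\delta_{1+q}(0)\le N(\eta+q/D)$. Comparing $t'=t$ with $t'=0$ gives $\delta_1(t)\le N(\eta+\kappa t/D)$. Finally, $N[\varepsilon(t)-\varepsilon(0)]=\delta_1+Z$, and by Eq.~(\ref{eq-lost}) the term $Z$ is at most half of the left-hand side. This proves Eq.~(\ref{eq-third}). The bound on the lost molecules follows from Eq.~(\ref{eq-lost}).

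Equation (\ref{eq-third}) can be compared with the Zeno regime for molecules in a single internal state. With elastic on-site interaction $U$, a unit-filled chain of such molecules initially decays at the rate $32J^2/[\Gamma(1+4U^2/\Gamma^2)]$ \cite{garcia,rossini}. The rate in our bound is smaller by the factor $4D/[15(1+4U^2/\Gamma^2)]$. For purely inelastic collisions, this factor is $2.7$ for the $D=10$ nuclear spin states of $^{87}$Sr, and $8.5$ for the $D=32$ hyperfine states of NaCs \cite{mukherjee}. For any fixed ratio $U/\Gamma$, it grows linearly with $D$.

The results have several limitations. The model omits higher bands, state-dependent tunneling, state-dependent interactions between different sites, and loss of isolated molecules. The constants in Eq.~(\ref{eq-first}) are not optimized, and that bound gives times beyond $1/J$ only for values of $D$ larger than those just quoted. Its content is the optimal scaling, whereas Eq.~(\ref{eq-third}) is already useful for available $D$ if $|U|\lesssim\Gamma$. We do not know whether the power of $D$ in Eq.~(\ref{eq-third}) is optimal, or whether the two mechanisms also multiply for $d>1$. The preparation described above needs fermionic atoms. Molecules made of bosonic atoms, such as NaCs, would require a separate antisymmetrization step.

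In conclusion, a lattice with one bosonic molecule per site need not be frozen in order to be independent of the molecular interactions. Antisymmetric blocks of internal states preserve it for a time of order $D^{1/d}/J$, and no other internal state improves this scaling. In a lossy chain, the same state lasts for a time of at least order $D\Gamma/J^2$, which exceeds the single-component Zeno lifetime by a factor proportional to the number of internal states.

\end{document}
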